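\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\medskip\noindent{\bf #1---}}
\newcommand{\Hub}{\mathcal{H}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\Ts}{T_{\rm sph}}

\begin{document}

\title{\boldmath Weak scale WIMPy leptogenesis in a minimal $B-L$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that unitarity bounds the lepton chemical potential by the departure from equilibrium that drives it. A Majorana WIMP with the thermal annihilation cross section therefore cannot generate the baryon asymmetry through leptogenesis if it is lighter than about $0.9$ TeV, however large its CP asymmetry. We then construct a gauged $U(1)_{B-L}$ model, with only two new scalar singlets, that works well below this floor in standard cosmology. Thermal dark matter coannihilates into a lepton and a Higgs boson through a pseudo-Dirac neutrino, and the same couplings generate a radiative neutrino mass. We obtain the baryon asymmetry in closed form. It takes the observed value for a dark matter mass of $150$ GeV, and also for $90$ GeV, where the net flow of the reaction is reversed.
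\end{abstract}

\maketitle

\sect{I. Introduction}
The cosmic microwave background fixes the densities of baryons and of dark matter (DM) at \cite{Planck}
\begin{equation}
\Omega_bh^2\simeq0.022,\qquad \Omega_{DM}h^2\simeq0.12 .
\end{equation}
The first corresponds to a baryon-to-entropy ratio $Y_B=8.7\times10^{-11}$. The Standard Model (SM) explains neither number. Cui, Randall and Shuve proposed that both originate in the annihilation of a weakly interacting massive particle (WIMP) \cite{CRS}. Dasgupta, Hati, Patra and Sarkar put forward an economical version of this idea \cite{DHPS}. Their DM is among the fermions that cancel the anomalies of a gauged $U(1)_{B-L}$, it annihilates directly into SM leptons, and neutrino masses are radiative. The model has two new scalar doublets and two singlets, and its benchmark DM mass is $5$ TeV.

How light can the DM be? Models with a heavy exotic annihilation product typically need a TeV or more \cite{CRS,heavy}. With SM final states, successful leptogenesis has been reported at $870$ GeV \cite{BDK} and at $600$ GeV, or at $230$ GeV with a modified expansion history \cite{MB}. The work closest to ours is that of Arora \emph{et al.} \cite{Arora}, in which a dark fermion and a dark scalar coannihilate through right-handed neutrinos. It finds DM masses of order a TeV. Heisig's conversion-driven leptogenesis, which uses decays of a charged partner, was worked out for DM above $200$ GeV \cite{Heisig}.

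This Letter has two results. The first is a bound that holds to all orders in the couplings. It places a floor near $0.9$ TeV on ordinary WIMPs, and it conflicts with the benchmarks of Refs.~\cite{DHPS,MB}. The second is a model that avoids the floor. It keeps the three features of Ref.~\cite{DHPS} listed above, with four real scalar fields in place of twelve. To our knowledge, its DM masses are the lowest obtained for leptogenesis through a DM annihilation channel.

Several ingredients are borrowed. The coannihilation channel is that of Ref.~\cite{Arora}, and slow conversions as an early departure from equilibrium appear in Ref.~\cite{Heisig}. We also use resonant CP violation \cite{PU} and the radiative inverse seesaw \cite{RIS}. The new step is to run the annihilation through an on-shell pseudo-Dirac state far above threshold. The washout then carries the Boltzmann factor of the heavy state, while the source is set by the much larger number of DM particles that must disappear.

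\sect{II. The Model}
The new fields are listed in Table~\ref{tab:fields}. We use the conventional anomaly-free charges in place of the $(-4,-4,5)$ of Ref.~\cite{DHPS}, and impose a $Z_2$ parity.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
 & Field & $U(1)_{B-L}$ & $Z_2$\\
\hline
Fermions & $N_1,\ N_2$ & $+1$ & $+$\\
 & $\psi$ & $+1$ & $-$\\
\hline
Scalars & $\chi$ & $-2$ & $+$\\
 & $\Phi$ & $-2$ & $-$\\
\hline
\end{tabular}
\caption{The new fields, all SM singlets. Fermions are written as left-handed Weyl spinors.}
\label{tab:fields}
\end{table}

The vacuum value $\langle\chi\rangle=v_\chi/\sqrt2$ gives the fermions their masses. The quartic $(\chi^\dagger\Phi)^2$ splits $\Phi=(\phi+i\phi')/\sqrt2$ into two real scalars. The fermion interactions are then
\begin{align}
-\mathcal L={}&(y_\alpha N_1+y'_\alpha N_2)\,\ell_\alpha H+MN_1N_2+\tfrac12m\,\psi\psi\nonumber\\
&+(\phi+i\phi')\,\psi\,(h_1N_1+h_2N_2)\nonumber\\
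&+\tfrac12\mu_1N_1N_1+\tfrac12\mu_2N_2N_2+{\rm h.c.},
\end{align}
and the potential contains $\tfrac12\lambda\phi^2H^\dagger H$. A global lepton number is restored when $y'$, $h_i$ and $\mu_i$ vanish, so these parameters are naturally small. Thus $N_{1,2}$ form a pseudo-Dirac fermion $\Psi$, whose near degeneracy needs no tuning.

The DM is $\psi$. We take $m_\phi=1.03\,m$, $M$ of a few TeV and $m_{\phi'}=25$ TeV. We also take $v_\chi\gtrsim10^6$ GeV, which makes the $Z'$-mediated rate, of order $ET^4/16v_\chi^4$ at energy $E$, negligible. The relic density follows from standard coannihilation freeze-out and fixes $\lambda$ (Appendix C).

For simplicity we set $h_1=h_2=he^{i\pi/4}$. Neglecting $m_\phi-m$, the widths of $\Psi$ into $\ell H$ and $\psi\phi$ are
\begin{equation}
\Gamma_\ell=\frac{y^2M}{16\pi},\qquad \Gamma_d=\frac{h^2M\beta}{16\pi},
\end{equation}
where $y^2=\sum_\alpha|y_\alpha|^2$ and $\beta^2=1-4m^2/M^2$. Only the Majorana state $(N_1+N_2)/\sqrt2$ couples to $\psi\phi$. In the basis $(\Psi,\bar\Psi)$, the mass and width matrices are therefore
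\begin{equation}
\hat M=M+a\sigma_1+b\sigma_2,\qquad \hat\Gamma=\Gamma_\ell+\Gamma_d(1+\sigma_1).
\label{mix}
\end{equation}
The renormalized parameters $a$ and $b$ can be chosen freely through the complex $\mu_1$. The dark loop makes $a$ of order $\Gamma_d$, and $b$ violates CP.

\sect{III. WIMPy Leptogenesis}
Let $\xi T$ be the chemical potential of $L-B$, so that $n_{L-B}=\frac{79}{66}\xi T^3$. Sphalerons enforce $B=\frac{28}{79}(B-L)$ \cite{HT} until $\Ts=131.7$ GeV \cite{DRT}, when the Hubble rate is $\Hub=2.44\times10^{-14}$ GeV. With $g_*=106.75$,
\begin{equation}
Y_B=-9.06\times10^{-3}\,\xi(\Ts),
\label{YB}
\end{equation}
so observation requires $|\xi|=9.6\times10^{-9}$. Electroweak symmetry breaking raises the coefficient by less than $30\%$.

\emph{A general bound.} Consider Boltzmann equations with classical statistics, linearized about equilibrium, in which $B-L$ is the only slowly violated charge. Let $w_i$ be the CP-even ratio of the occupation of an initial state $i$ to its equilibrium value. Let $\delta=\max w_i-\min w_i$ over the states that take part in $B-L$ violation, and let each such reaction change $B-L$ by at least $q$. If there is no initial asymmetry, then
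\begin{equation}
|\xi(t)|\le\frac1q\max_{t'\le t}\delta(t').
\label{bound}
\end{equation}
The proof, in Appendix B, uses only unitarity. It covers resonances and arbitrary CP asymmetries.

Now let the only departure from equilibrium be that of a WIMP of mass $m$, with $g$ states, in kinetic equilibrium. Put $x=m/T$ and assume $\langle\sigma v\rangle\ge\sigma_0\min(1,x^2)$, where $\sigma_0=1.9\times10^{-9}\,{\rm GeV}^{-2}$ is the thermal value \cite{SDB}. For $x\ge1$, Appendix B gives
\begin{equation}
\max\delta\le5.6\times10^{-11}\,\frac2g\,\frac{\Ts}{T}\,\frac{K_1(x)}{xK_2(x)^2}.
\label{delta}
\end{equation}
For $g=2$ and $q=1$, Eqs.~(\ref{YB})--(\ref{delta}) require $m/\Ts\ge6.8$, that is,
\begin{equation}
m\gtrsim0.9\ {\rm TeV}.
\label{floor}
\end{equation}
Reducing $\sigma_0$ by a factor of three lowers this floor by only $0.15$ TeV.

In Ref.~\cite{DHPS} the asymmetry is fixed at $x\simeq4$ for $m=5$ TeV. Under the hypotheses above, this allows only $|Y_B|<6\times10^{-13}$. The $600$ GeV benchmark of Ref.~\cite{MB}, with $g=4$ and $q=2$, allows $|Y_B|<3\times10^{-12}$. A larger CP asymmetry cannot repair either case.

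\emph{The asymmetry in our model.} The floor does not apply to $\psi$, which has no fast self-annihilation. Near $\Ts$ it relaxes only through its small Yukawa couplings, while the Higgs portal holds $\phi$ in equilibrium. Let $R$ be the net rate per volume of the resonant annihilations
\begin{equation}
\psi\,\phi\to\Psi,\bar\Psi\to\ell H,\ \bar\ell H^\dagger .
\end{equation}
Appendix A shows that, for any momentum distribution of $\psi$,
\begin{equation}
s\frac{dY_{L-B}}{dt}=\varepsilon R-\gamma_W\,\xi ,
\label{BE}
\end{equation}
where $s$ is the entropy density and
\begin{gather}
\varepsilon=-\frac{2b}{\Gamma_\ell+\Gamma_V},\qquad
\gamma_W=\frac{2\Nd\,\Gamma_\ell\Gamma_V}{\Gamma_\ell+\Gamma_V},\label{eps}\\
\Gamma_V=\Gamma_d+\frac{4a^2}{\Gamma_\ell+\Gamma_d}+\frac{4b^2}{\Gamma_\ell},\nonumber\\
\Nd=\frac{M^2T}{\pi^2}K_1(M/T).\nonumber
\end{gather}
The out-of-equilibrium decay of $\Psi$ is included and gives no separate source. Without net annihilation or creation of DM, no asymmetry is produced.

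The washout rate $W=\frac{66}{79}\gamma_W/T^3$ is still much larger than $\Hub$ at $\Ts$. Hence $\xi$ tracks $\varepsilon R/\gamma_W$, independently of initial conditions, and
\begin{equation}
Y_B=9.06\times10^{-3}\,\frac{b}{\Gamma_\ell\Gamma_V}\,\frac{R}{\Nd}\bigg|_{\Ts}.
\label{main}
\end{equation}

It remains to find $R$. We cannot assume kinetic equilibrium, because only energetic $\psi$ reach the resonance easily. A mode of energy $E$ and momentum $p$ is absorbed on and off resonance at the rates (Appendix B)
\begin{gather}
\Gamma_{\rm res}=\frac{h^2M^2T}{8\pi Ep}\,e^{-E_-/T},\quad
\Gamma_{\rm off}\simeq\frac{h^2(y^2+4h^2)T^3}{4\pi^3M^2},\nonumber\\
E_\pm=\frac{(M^2-2m^2)E\pm\beta M^2p}{2m^2}.
\label{rates}
\end{gather}
The expansion dictates how many particles each mode must lose, and these rates decide the channel:
\begin{equation}
R=\frac{\Hub}{\pi^2T}\int_m^\infty\! dE\;p\,(m^2-\tau E^2)\,
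\frac{e^{-E/T}\,\Gamma_{\rm res}}{\Gamma_{\rm res}+\Gamma_{\rm off}}.
\label{R}
\end{equation}
Here $\tau=1-3c_s^2\simeq0.016$, with $c_s$ the speed of sound. It accounts for the plasma cooling slightly more slowly than momenta redshift, an effect known from low-scale decay leptogenesis \cite{KMP}.

The branching fraction in Eq.~(\ref{R}) is nearly a step, of width below $0.4\,T$, at the energy $E_c$ where $\Gamma_{\rm res}=\Gamma_{\rm off}$. Setting $p\simeq p_c+E-E_c$ above the step gives
\begin{align}
R\simeq\frac{\Hub}{\pi^2}e^{-E_c/T}\big[&(m^2-\tau E_c^2)(p_c+T)\nonumber\\
&-2\tau TE_c(p_c+2T)\nonumber\\
&-2\tau T^2(p_c+3T)\big].
\label{Rclosed}
\end{align}
Thus $R/\Nd\propto e^{(M-E_c)/T}$, and this large factor is what allows light DM.

\begin{table}[t]
\footnotesize
\begin{tabular}{|l|c|c|c|}
\hline
 & A & B & C\\
\hline
$m$ [GeV] & 150 & 300 & 90\\
$M$ [TeV] & 2.3 & 2.3 & 2.9\\
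$y$ & 0.010 & 0.035 & 0.012\\
$10^3\,h$ & 2.89 & 0.634 & 3.72\\
$b$ [keV] & 30 & 4.5 & $-23$\\
$\lambda$ & 0.4 & 0.8 & 0.25\\
\hline
$\mu$ [keV] & 73 & 6.0 & 81\\
$\Gamma_\ell$ [MeV] & 4.58 & 56.1 & 8.31\\
$\Gamma_d$ [MeV] & 0.380 & 0.0178 & 0.798\\
$\Gamma_V$ [MeV] & 0.497 & 0.0178 & 1.08\\
$10^9\,\Nd/T^3$ & 246 & 246 & 3.65\\
$E_c/T$ & 4.02 & 4.70 & 6.47\\
$10^3\,R/\Hub T^3$ & 7.4 & 21.7 & $-0.56$\\
$10^3\,\varepsilon$ & $-12$ & $-0.16$ & 4.9\\
$\Gamma_{\rm off}/\Hub$ & 160 & 70 & 250\\
$W/\Hub$ & 7600 & 300 & 240\\
\hline
\end{tabular}
\caption{Points at which Eqs.~(\ref{main}) and (\ref{Rclosed}) give the observed $Y_B$, for $a=\Gamma_d$ and $T=\Ts$. The coupling $h$ and the loop mass $\mu$ follow from Eqs.~(\ref{mu}) and (\ref{mnu}).}
\label{tab:bench}
\end{table}

Table~\ref{tab:bench} gives three solutions. At A and B the asymmetry comes from net annihilation. At C the $\tau$ term dominates, so energetic DM is on balance being created at $\Ts$, and $b$ has the opposite sign. In all three cases $|b|$ is smaller than the lepton-number-violating mass $\mu$ that neutrino masses already require.

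These numbers are evaluations of the closed formulas. We have not integrated the kinetic equations numerically. The main errors are the following.

(i) Tracking holds to a relative accuracy $(M/T)\Hub/W<10\%$. Off-shell washout adds at most about $n_\psi\Gamma_{\rm off}$ to $\gamma_W$, which is $0.3\%$, $2\%$ and $16\%$ at A, B and C.

(ii) Equation~(\ref{R}) treats an absorbed $\psi$ as annihilated. It is re-emitted with probability at most $2\Gamma_d/(\Gamma_\ell+2\Gamma_d)\lesssim16\%$, and is then usually reabsorbed.

(iii) $\Gamma_{\rm off}$ omits masses and electroweak symmetry breaking, but it enters $E_c$ only logarithmically. Multiplying it by ten reduces $|R|$ by at most a factor of two.

(iv) We compute $\tau$ at leading order. Varying it from $0.01$ to $0.03$ multiplies $R$ by $1.2$--$0.5$ at A, $1.05$--$0.9$ at B and $0.26$--$2.7$ at C. The sign never changes, but C is the least precise point.

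All of these can be absorbed in $b$. Maximized over $b$, Eq.~(\ref{main}) exceeds the observed asymmetry by factors of about $12$, $55$ and $30$ at the three points.

\sect{IV. Radiative neutrino mass}
The loop of $\psi$ with $\phi$ and $\phi'$ is the finite scotogenic loop \cite{Ma}. For $m_\phi\simeq m\ll m_{\phi'}$ it gives $N_2$ a Majorana mass of magnitude
\begin{equation}
\mu=\frac{h^2m\Lambda}{16\pi^2},\qquad \Lambda=\ln\frac{m_{\phi'}^2}{m^2}-1 .
\label{mu}
\end{equation}
We take the tree-level $\mu_2$ to vanish and $y^\dagger y'=0$. Up to phases, and with $v=174$ GeV,
\begin{equation}
(m_\nu)_{\alpha\beta}=\frac{v^2\mu}{M^2}\,y_\alpha y_\beta
+\frac{v^2}{M}\,(y_\alpha y'_\beta+y'_\alpha y_\beta).
\end{equation}
The splittings $a$ and $b$ contribute only through a further electroweak loop \cite{DP}. One neutrino is massless, and the other two obey
\begin{equation}
m_3-m_2=\frac{y^2v^2\mu}{M^2},\qquad \sqrt{m_2m_3}=\frac{yy'v^2}{M}.
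\label{mnu}
\end{equation}
The measured $m_3-m_2=0.042$ eV is thus radiative and fixes the product $hy$. The second relation needs $y'\sim10^{-10}$.

All mixing angles can be fitted, as in Ref.~\cite{GHHH}. To obtain $m_\nu=m_2u_2u_2^T+m_3u_3u_3^T$ with orthonormal $u_i$, take the unit vectors
\begin{align}
\hat y&\propto\sqrt{m_3}\,u_3+i\sqrt{m_2}\,u_2,\nonumber\\
\hat y'&\propto\sqrt{m_2}\,u_3-i\sqrt{m_3}\,u_2 .
\end{align}
We choose the Majorana phase so that every $|\hat y_\alpha|^2\ge0.05$. The flavor-changing rates $2\Nd\Gamma_\ell|\hat y_\alpha|^2/T^3$ then exceed $100\,\Hub$, which justifies using a single $\xi$.

\sect{V. Lepton Flavor Violation}
The heavy neutrino mixes with the light ones through $\theta=yv/M$. For $M\gg m_W$ this gives \cite{IMP}
\begin{equation}
{\rm Br}(\mu\to e\gamma)=\frac{3\alpha}{8\pi}\,\theta^4\,|\hat y_e\hat y_\mu|^2 .
\end{equation}
Point B has $\theta^2=7\times10^{-6}$, so ${\rm Br}\simeq10^{-15}$ for $|\hat y_e\hat y_\mu|=0.15$. This is of the same order as the estimate in Ref.~\cite{DHPS}, and well below the limit $1.5\times10^{-13}$ \cite{MEG}. The rates at A and C are more than a hundred times smaller.

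\sect{VI. Conclusions}
Unitarity confines leptogenesis by an ordinary self-annihilating WIMP to masses above about $0.9$ TeV. Coannihilation through a heavy pseudo-Dirac neutrino avoids this floor. In a $B-L$ model with two scalar singlets, it accounts for the baryon asymmetry, the DM density and neutrino masses with DM at $90$--$300$ GeV. The price is a DM partner within a few percent in mass and a $B-L$ breaking scale beyond collider reach. Also, as in Refs.~\cite{MB,Arora}, the final relic density is set by a lepton-number-conserving channel. The model has a massless lightest neutrino, a heavy neutrino at a few TeV, and a weak-scale scalar with a sizable Higgs coupling.

\sect{Appendix A}{\bf CP asymmetry and washout}

Let $\rho$ be the $2\times2$ density matrix of $(\Psi,\bar\Psi)$ at four-momentum $P$, and let $f_0=e^{-P^0/T}$. Because $|h_1|=|h_2|$, neither $\psi$ nor $\Psi$ is polarized by the resonant reaction, and spin drops out. The standard kinetic equation \cite{SR}, in proper time $t_*$, is
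\begin{align}
\frac{d\rho}{dt_*}={}&-i[\hat M,\rho]-\Gamma_\ell\big[\rho-f_0(1+\xi\sigma_3)\big]\nonumber\\
&-\tfrac12\Gamma_d\big\{1+\sigma_1,\ \rho-f_0(1+d)\big\}.
\end{align}
Here $f_0(1+d)$ is the average of $f_\psi f_\phi$ over the decay phase space, and $d$ may depend arbitrarily on $P$. Corrections are of order $\Gamma/M$ and $T^2/M^2$, where $\Gamma=\Gamma_\ell+\Gamma_d$.

Write $\rho=f_0(1+d+e_0+\vec e\cdot\vec\sigma)$ and $\omega=-d\ln f_0/dt_*$. Since $\Gamma>10^{11}\Hub$, the deviations are stationary. The four Pauli components give
\begin{align}
\Gamma_\ell(d+e_0)+\Gamma_d(e_0+e_1)&=\omega,\label{c0}\\
\Gamma_\ell e_1+\Gamma_d(e_0+e_1)&=2be_3,\label{c1}\\
\Gamma e_2&=-2ae_3,\label{c2}\\
\Gamma e_3-2ae_2+2be_1&=\Gamma_\ell\xi.\label{c3}
\end{align}
In units of $f_0$, the net rate of $\psi\phi$ fusion is $r=-2\Gamma_d(e_0+e_1)$, and the net rate of lepton production is $2\Gamma_\ell(e_3-\xi)$. Equation~(\ref{c1}) gives $e_1=(2be_3+r/2)/\Gamma_\ell$. Inserting this and Eq.~(\ref{c2}) into Eq.~(\ref{c3}) yields
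\begin{equation}
(\Gamma_\ell+\Gamma_V)\,e_3=\Gamma_\ell\xi-br/\Gamma_\ell ,
\end{equation}
and hence
\begin{equation}
2\Gamma_\ell(e_3-\xi)=-\frac{2b\,r+2\Gamma_\ell\Gamma_V\,\xi}{\Gamma_\ell+\Gamma_V}.
\end{equation}
Both $\omega$ and $d$ have dropped out, and the coefficients do not depend on $P$. We integrate with the weight $2f_0(M/P^0)\,d^3P/(2\pi)^3$. Its total is $\Nd$, and it turns $r$ into $R$. This gives Eqs.~(\ref{BE}) and (\ref{eps}).

These equations also test Eq.~(\ref{bound}). For constant $d$ and $a=\omega=0$, the steady state has $e_3=\xi$, and Eq.~(\ref{c0}) becomes
\begin{equation}
-\Gamma_\ell\,d=\xi\left[\frac{2b\Gamma}{\Gamma_d}+\frac{\Gamma^2-\Gamma_d^2}{2b}\right].
\end{equation}
Maximizing over $b$ and $\Gamma_\ell/\Gamma_d$ gives $|\xi/d|=(\sqrt2-1)/2$. The bound is respected, and its constant cannot be improved by more than a factor of five.

\sect{Appendix B}{\bf Boltzmann equations}

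\emph{Proof of Eq.~(\ref{bound}).} Let $Q=L-B$, and let $\gamma_{if}\ge0$ be the equilibrium rate density for $i\to f$, with $\Delta Q=Q_f-Q_i$. Short-lived mediators are treated as resonances in these rates. Then
\begin{equation}
s\dot Y_Q=\sum_{i,f}\gamma_{if}\,\Delta Q\;w_i\,(1+\xi Q_i+C_i),
\end{equation}
where $C_i=C_f$ collects the chemical potentials of conserved charges. Unitarity gives $\sum_f\gamma_{if}=\sum_f\gamma_{fi}$ \cite{KW}. Therefore $\sum\gamma_{if}(F_f-F_i)=0$ for any function $F$ of the state. Taking $F=Q$, $QC$ and $Q^2$ gives
\begin{gather}
\sum\gamma_{if}\Delta Q=\sum\gamma_{if}\Delta Q\,C_i=0,\nonumber\\
\sum\gamma_{if}\Delta Q\,Q_i=-\tfrac12\sum\gamma_{if}(\Delta Q)^2 .
\end{gather}
To linear order, and for any constant $\bar w$, it follows that
\begin{equation}
s\dot Y_Q=\sum\gamma_{if}\Big[\Delta Q\,(w_i-\bar w)-\tfrac12\xi(\Delta Q)^2\Big].
\end{equation}
Choose $\bar w$ at the middle of the range, so that $|w_i-\bar w|\le\delta/2$, and use $|\Delta Q|\le(\Delta Q)^2/q$. Then
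\begin{equation}
s\frac{d|Y_Q|}{dt}\le\frac12\Big(\frac\delta q-|\xi|\Big)\sum\gamma_{if}(\Delta Q)^2 .
\end{equation}
Since $Y_Q\propto\xi$, $|\xi|$ cannot grow while it exceeds $\delta/q$. This proves the bound.

\emph{Proof of Eq.~(\ref{delta}).} At constant $g_*$, the ratio $u=n/n_{\rm eq}$ obeys
\begin{equation}
\frac{d\ln u}{dt}=\Hub x\frac{K_1}{K_2}-\langle\sigma v\rangle n_{\rm eq}\Big(u-\frac1u\Big),
\end{equation}
with $n_{\rm eq}=gT^3x^2K_2/2\pi^2$. Starting from equilibrium, $u\ge1$. Moreover $u$ decreases whenever $u-1/u$ exceeds
\begin{equation}
G=\frac{\Hub xK_1}{K_2\,n_{\rm eq}\,\sigma_0\min(1,x^2)}\propto\frac{K_1}{K_2^2\min(1,x^2)} .
\end{equation}
The logarithmic derivative of $K_1/K_2^2$ is $5/x-K_2/K_1+2K_1/K_2$. Together with $K_2/K_1<1+2/x$, this shows that $G$ increases with $x$. Hence $\delta=u^2-1\simeq u-1/u$ never exceeds the current value of $G$, which is Eq.~(\ref{delta}). For $m<\Ts$ the same expression gives $\delta<3\times10^{-11}/g$.

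\emph{Absorption rates.} The squared amplitude for $\psi\phi\to\Psi,\bar\Psi$, summed over final states and averaged over the $\psi$ helicity, is $32\pi M\Gamma_d/\beta=2h^2M^2$. With $\hat s$ the squared center-of-mass energy,
\begin{align}
\Gamma_{\rm res}&=\frac{h^2M^2}{E}\int\frac{d^3k\;e^{-k^0/T}}{(2\pi)^32k^0}\,2\pi\delta(\hat s-M^2)\nonumber\\
&=\frac{h^2M^2}{8\pi Ep}\int_{E_-}^{E_+}dk^0\,e^{-k^0/T}.
\end{align}
The upper limit contributes negligibly, which leaves Eq.~(\ref{rates}).

Far below the resonance, integrating out $N_{1,2}$ gives the operator $(h_2/M)\,\psi\phi\,(y_\alpha\ell_\alpha H+h_1\psi\phi)$. For massless particles, the angle-averaged squared amplitudes in units of $h^2\hat s/M^2$ are $2y^2$ for $\psi\ell\to\phi H^\dagger$, and $y^2$ each for $\psi H\to\phi\bar\ell$ and $\psi\phi\to\ell H$. They are $8h^2$ each for $\psi\phi\to\psi\phi$ and $\psi\psi\to\phi\phi$. Conjugate channels and symmetry factors are included. With phase space $1/8\pi$ and $\langle\hat s\rangle=2Ek$,
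\begin{equation}
\Gamma_{\rm off}=\frac{4h^2(y^2+4h^2)}{16\pi EM^2}\int\frac{d^3k\;e^{-k/T}}{(2\pi)^32k}\,2Ek ,
\end{equation}
which is the value in Eq.~(\ref{rates}).

\emph{Net annihilation rate.} At fixed comoving momentum, $\dot p=-\Hub p$, while $\dot T=-(1-\tau)\Hub T$. Therefore $f_{\rm eq}=e^{-E/T}$ obeys
\begin{equation}
-\dot f_{\rm eq}=\Hub\,\frac{m^2-\tau E^2}{ET}\,f_{\rm eq}.
\end{equation}
Each mode relaxes to $f_\psi-f_{\rm eq}=-\dot f_{\rm eq}/(\Gamma_{\rm res}+\Gamma_{\rm off})$. Near $E_c$, $\ln\Gamma_{\rm res}$ changes at a rate $2\Hub E_-/T\lesssim40\,\Hub$, so the lag acts like a change of $\Gamma_{\rm off}$ by less than a factor of two. Multiplying by $\Gamma_{\rm res}$ and summing over modes gives Eq.~(\ref{R}).

To leading order in the masses, the SM pressure is $AT^4-DT^2$ plus a constant, where $A=\pi^2g_*/90$ and
\begin{equation}
D=\frac{6m_W^2+3m_Z^2+6m_t^2+m_h^2}{24}\simeq10^4\ {\rm GeV}^2 .
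\end{equation}
Then $c_s^2=s/(T\,ds/dT)$ gives $\tau\simeq4DT/3s=0.016$ at $\Ts$.

\sect{Appendix C}{\bf Relic abundance}

Let $\Delta=m_\phi/m-1=0.03$. After electroweak symmetry breaking there is a $\phi\psi\nu$ coupling of strength $h\theta$. By Eqs.~(\ref{mu}) and (\ref{mnu}),
\begin{equation}
\Gamma_{\phi\to\psi\nu}\simeq\frac{h^2\theta^2m\Delta^2}{2\pi}
=\frac{8\pi\Delta^2}{\Lambda}(m_3-m_2),
\end{equation}
which is about $10^{-13}$ GeV. At freeze-out, $x_f\simeq24$ and $n_\phi/n_\psi\simeq0.25$. The conversion rate per $\psi$ then exceeds the depletion rate $x_f\Hub$ by a factor of six or more at all three points. The measured neutrino mass therefore keeps $\psi$ and $\phi$ in relative equilibrium, and standard coannihilation applies \cite{GS}. The observed density requires
\begin{equation}
\sigma_0=\int_{x_f}^\infty\frac{x_f\,dx}{x^2}\,
\frac{\langle\sigma v\rangle_{\phi\phi}}{\big[1+2(1+\Delta)^{-3/2}e^{x\Delta}\big]^2},
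\end{equation}
and the right side is $0.015\,\langle\sigma v\rangle_{\phi\phi}$. With $\langle\sigma v\rangle_{\phi\phi}\simeq\lambda^2/16\pi m_\phi^2$, this gives $\lambda\simeq2.5\,m_\phi/{\rm TeV}$. Electroweak thresholds \cite{Cline} shift this value by tens of percent. Since $\lambda$ does not appear in Eq.~(\ref{main}), it can be adjusted without changing the asymmetry at this order.

\end{document}
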